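\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}

\title{{\bf Optimality of Iterated Median Filtering}\\ {\bf for Images with Sharp Edges}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mean square risk of iterated median filtering on $n\times n$ images that are Lipschitz on either side of a smooth edge. For every fixed $m$, the best choice of $m$ disk windows has risk of exact order $n^{-1+1/(2^{m+1}-1)}$. With $O(\log\log n)$ passes, disk windows reach $n^{-1}\log^{1/5}n$, and ring-shaped windows reach the minimax rate $n^{-1}$ with no logarithmic loss. The best rate previously known for a median scheme was $n^{-6/7}$, proved in 2009 by Arias-Castro and Donoho, who left open what further iteration can achieve. Our windows depend only on $n$, and the upper bounds extend to heavy-tailed noise.
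\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Median filtering}

The running median is one of the oldest nonlinear denoisers, and it owes its popularity to a reputation for keeping edges sharp. Tukey recommended applying it repeatedly, with windows of different sizes \cite{Tukey}. Arias-Castro and Donoho \cite{ACD} showed that a single median has the same worst-case rate as a linear filter, and that a particular two-stage scheme does better. That scheme falls short of the minimax rate for images. They left the general iteration open, noting that every pass creates strong dependence between pixels \cite[Section~5]{ACD}.

This paper finds the optimal rate for each number of passes and shows that continued iteration closes the gap to the minimax rate. The starting point is the mechanism by which Maleki, Narayan and Baraniuk \cite{MNB} proved that nonlocal means is suboptimal at edges.

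\subsection{The minimax framework}

Divide $[0,1]^2$ into $n\times n$ square pixels, and let $x_p$ be the average of a function $f$ over the pixel $p$. The data are
\[
y_p=x_p+\sigma z_p ,
\]
where the $z_p$ are iid $N(0,1)$ and $\sigma>0$ is fixed. The data are extended periodically to $\Z^2$. The {\em risk} of an estimator $\hat f$ at $f$, and over a class $\mathcal F$, are
\[
R_n(f,\hat f)=\frac1{n^2}\sum_p\E(\hat f_p-x_p)^2,\qquad
R_n(\mathcal F,\hat f)=\sup_{f\in\mathcal F}R_n(f,\hat f).
\]
The {\em minimax risk} is $R_n^*(\mathcal F)=\inf_{\hat f}R_n(\mathcal F,\hat f)$.

Throughout, $n$ is large. The letters $c,C$ denote positive constants that may change from line to line. We write $a\lesssim b$ or $a=O(b)$ for $|a|\le Cb$, and $a\asymp b$ when $a\lesssim b\lesssim a$. Constants may depend on $\sigma$ and on the image class. They do not depend on $n$, or on the number of passes unless we say so.

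\subsection{Horizon and cartoon edge models}

Fix $\Lambda>0$. An {\em edge contour} is a function $h:[0,1]\to[\frac14,\frac34]$ such that $|h'|\le1$ and $h'$ is $\Lambda$-Lipschitz. The Horizon images are the functions $\one_{\{t_2<h(t_1)\}}$ \cite{KT,Donoho}. We work with the larger {\em cartoon class} $\mathcal C$ of all
\[
f=g_1\one_{\{t_2<h(t_1)\}}+g_0\one_{\{t_2\ge h(t_1)\}},
\]
where $h$ is an edge contour and $g_0,g_1:[0,1]^2\to[0,1]$ are $1$-Lipschitz. The benchmark for this class is classical.

\begin{thm}[see \cite{KT,Tsybakov}]\label{thm:minimax}
$R_n^*(\mathcal C)\ge c\,n^{-1}$.
\end{thm}

No edge is needed for this bound. Take $\asymp n$ disjoint squares with $\lceil\sqrt n\,\rceil$ pixels per side, and in each either place or omit a cone of height $cn^{-1/2}$. Each cone changes the vector $x$ by a constant in Euclidean norm, so Assouad's lemma \cite{Tsybakov} gives the claim.

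\subsection{Earlier denoising algorithms}

\subsubsection{Linear filters and medians}

Arias-Castro and Donoho consider images that are Lipschitz away from finitely many curves, sampled at grid points. Their {\em two-scale median} first replaces the image by its medians over disjoint blocks and then applies a running median.

\begin{thm}[{\cite[Theorems 3.1, 3.2 and 5.2]{ACD}}]\label{thm:acd}
With optimal window sizes, the running average and the running median both have worst-case risk $\asymp n^{-2/3}$. If the curves are $C^2$ and well separated, the two-scale median has worst-case risk $\asymp n^{-6/7}$.
\end{thm}

The disjoint blocks keep the inputs of the second stage independent. They also discard the position of the edge within a block, so the device cannot be reused at larger scales. We know of no better rate for any scheme built from medians.

Medians of medians of independent data were studied by Rousseeuw and Bassett \cite{RB}. For Gaussian data, each stage of their remedian multiplies the asymptotic variance by $\pi/2$. Repeated running medians have also been studied as numerical schemes for motion by mean curvature \cite{EGL,KL}, which is a different question from their risk.

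\subsubsection{Wavelets and nonlocal means}

Wavelet thresholding comes within a logarithmic factor of $n^{-1}$ on such images; see \cite{Donoho}. For nonlocal means on Horizon images, \cite{MNB} proves the upper bound $O(n^{-1}\log^{1/2+\epsilon}n)$. It also proves a lower bound of order $n^{-1}$ for a semi-oracle version, under mild conditions on the tuning. Related bounds for cartoon images appear in \cite{ASW}.

The lower bound in \cite{MNB} is proved on a flat edge, in three steps. First, a neighborhood carries too little signal for the threshold test to be reliable, so a fixed fraction of the wrong pixels pass it. Second, these outcomes are only locally dependent, so their number concentrates. Third, the resulting bias runs along the whole edge. We will apply this argument to each gray level and each pass of a median filter.

\section{Iterated median denoising}\label{sec:alg}

A {\em window} is a finite set $W\subset\Z^2$ with $0\in W=-W$, so $|W|$ is odd. The median filter with this window is
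\[
(M_Wy)_p={\rm median}\{y_{p+w}:w\in W\}.
\]
We use two shapes. The {\em disk} of radius $k$ is $\{w:|w|\le k\}$, as in \cite{ACD}. The {\em ring} of radius $k\ge3$ is an annulus together with a small core,
\[
\{w:(1-q)k\le|w|\le k\}\cup\{w:|w|\le qk\},\qquad q=1/\log k .
\]
For a disk we put $q=1$. Annular medians have been used for another purpose, to remove small objects from astronomical images \cite{Secker}.

A {\em cascade} is a sequence $W_1,\dots,W_m$ of disks or rings, with radii $k_1,\dots,k_m$. Its estimator is
\[
\hat f^{M}=M_{W_m}\cdots M_{W_1}y .
\]
Put $K_j=k_1+\dots+k_j$, $\Omega_j=W_1+\dots+W_j$ and $D_j=|\Omega_j|$, with $K_0=0$ and $W_0=\Omega_0=\{0\}$. After $j$ passes, the value at $p$ depends only on the data in $p+\Omega_j$, which lies within distance $K_j$ of $p$. We always assume $K_m\le n/100$, so that the filter does not wrap around the image.

Median filters are monotone. They commute with translations, with $y\mapsto-y$, and with nondecreasing maps of the gray scale, in particular with adding a constant. We will repeatedly use threshold decomposition \cite{FCG}: $(M_Wy)_p>s$ if and only if more than half of the values $y_{p+w}$, $w\in W$, exceed $s$.

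Finally, we define a schedule of radii. Let $k_*$ be a large absolute constant. For $k\ge k_*$, let $m$ be the largest integer with $k^{(4/7)^{m-1}}\ge k_*$. The {\em schedule ending at $k$} is
\begin{equation}\label{eq:schedule}
k_j=k^{(4/7)^{m-j}},\qquad 1\le j\le m .
\end{equation}
Thus $k_*\le k_1<k_*^{7/4}$, $k_{j+1}=k_j^{7/4}$, and $m=\log\log k/\log(7/4)+O(1)$.

\section{Main Results}

The first result, proved in Section~\ref{ssec:upper}, is an {\em upper bound} that matches Theorem~\ref{thm:minimax}.

\begin{thm}\label{thm:optimal}
{\rm(a)} Take the schedule ending at $\sqrt n$. Use rings in the first $m-1$ passes and a disk in the last. Then
\[
R_n(\mathcal C,\hat f^M)=O(n^{-1}).
\]
{\rm(b)} Take the schedule ending at $\sqrt n\,\log^{1/10}n$, with disks in every pass. Then
\[
R_n(\mathcal C,\hat f^M)=O(n^{-1}\log^{1/5}n).
\]
\end{thm}

So a composition of running medians is minimax on $\mathcal C$, without knowing $\sigma$ or $\Lambda$. It is natural to ask how many passes are needed. The next two theorems give the answer.

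\begin{thm}\label{thm:fixed}
Fix $m\ge1$, and use disks of radii $k_j=n^{(2^j-1)/(2^{m+1}-1)}$. Then, with a constant depending on $m$,
\[
R_n(\mathcal C,\hat f^M)=O\big(n^{-1+1/(2^{m+1}-1)}\big).
\]
\end{thm}

The matching {\em lower bound} holds on the flat Horizon image $f_0=\one_{\{t_2<\lfloor n/2\rfloor/n\}}$. It allows arbitrary radii, in any order.

\begin{thm}\label{thm:lower}
There is $c>0$, depending only on $\sigma$, such that for every $m\ge1$ and every cascade with $m$ passes,
\[
\max\big\{R_n(f_0,\hat f^M),\ n^{-1}\log n\big\}\ \ge\ c\,n^{-1+1/(2^{m+1}-1)} .
\]
\end{thm}

For fixed $m$, the optimal rates are therefore
\[
n^{-2/3},\quad n^{-6/7},\quad n^{-14/15},\quad n^{-30/31},\quad\dots
\]
The first two agree with Theorem~\ref{thm:acd}, the second now for sliding windows in both passes. Theorem~\ref{thm:lower} also shows that a risk of $n^{-1}\log^{O(1)}n$ requires $m\ge(1-o(1))\log_2\log n$. The number of passes in Theorem~\ref{thm:optimal} is thus of the right order.

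The exponents have a simple origin. After $j$ passes, a pixel has seen $O(K_j^2)$ samples, so it cannot tell the level $s\asymp\sigma/K_j$ from zero. Nearly half of the dark pixels exceed $s$, and so does a clear majority of the bright ones. A much larger window that overlaps the bright side therefore votes ``above $s$'' up to depth $k_{j+1}/2$ on the dark side. Later passes cannot repair this, because medians preserve half-planes. The cost is of order $k_{j+1}/(nK_j^2)$. Within a given error budget, each pass can essentially do no more than square the radius.

Many passes raise a second difficulty. As with the remedian, each pass inflates the variance by a constant factor, and $\log\log n$ such factors make a power of $\log n$. We compute this factor from the overlaps of the window with its translates. For rings it tends to $1$ quickly enough that the product converges.

\section{Proofs of the Main Theorems}

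\subsection{A risk bound for rapidly growing windows}\label{ssec:general}

Call a cascade {\em regular} if $k_1\ge k_*$ and $k_j^{7/4}\le k_{j+1}\le k_j^3$ for all $j<m$. In this subsection the implied constants do not depend on $k_*$, and $k_*$ is taken large enough for the inequalities below. In particular $K_j\le2k_j\le2k_{j+1}^{4/7}$.

For a window $W$ define
\[
\rho_W(x)=\frac{|W\cap(W+x)|}{|W|},\qquad
\gamma(W)=\frac1{|W|}\sum_{x\in\Z^2}\arcsin\rho_W(x).
\]
Since $\sum_x\rho_W(x)=|W|$, we have $1\le\gamma(W)\le\pi/2$. Put $\Gamma_0=v_0=1$ and
\[
\Gamma_j=\gamma(W_1)\cdots\gamma(W_j),\qquad v_j=\frac{\Gamma_{j-1}}{|W_j|}\qquad(j\ge1).
\]
In a regular cascade, $\Gamma_j\le(\pi/2)^j\le\log k_{j+1}$.

\begin{prop}\label{prop:risk}
Every regular cascade satisfies
\[
R_n(\mathcal C,\hat f^M)\ \lesssim\ v_m+\frac{k_m^2}{n^2}+\frac1n\sum_{j=0}^{m-1}k_{j+1}v_j .
\]
\end{prop}

The proof has three steps. We first show that $j$ passes reduce pure noise to variance $O(v_j)$. We then bound how far each gray level of a straight edge is displaced. Last, we compare a cartoon image locally with a straight edge. Three preliminary lemmas come first.

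\begin{lem}\label{lem:window}
Let $W$ be a disk or a ring of radius $k\ge k_*$.
\begin{enumerate}
\item[{\rm(i)}] $|W|\asymp qk^2$. For $1\le r\le k$, there are $O(kr)$ lattice points within distance $r$ of the circles that bound $W$.
\item[{\rm(ii)}] For every unit vector $\nu$ and every $0<\Delta\le k$,
\[
\#\{w\in W:|w\cdot\nu|<\Delta\}\ge c_0\Delta|W|/k ,
\]
where $c_0>0$ is an absolute constant.
\item[{\rm(iii)}] $\gamma(W)\le1+C\sqrt q$ for a ring, and $\gamma(W)\le1.23$ for a disk.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows by comparing lattice counts with areas.

For (ii), suppose first that $\Delta\le qk$. The set $Q=\{w\in\R^2:|w|<qk,\ |w\cdot\nu|<\Delta\}$ is convex and symmetric, with area at least $\pi\Delta qk$. Averaging over translations shows that some translate of $\frac12Q$ contains at least $\pi\Delta qk/4$ lattice points. Subtracting one of them from all of them gives as many lattice points in $Q$, and these belong to $W$. This is Blichfeldt's argument. If $\Delta>qk$, then $W$ is a ring. The part of the annulus inside the strip has area at least $c\Delta qk$ and perimeter $O(\Delta)$, so it contains at least $c\Delta qk$ lattice points.

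For (iii), the inequality $\arcsin u\le u+(\frac\pi2-1)u^3$ on $[0,1]$ gives
\begin{equation}\label{eq:gamma}
\gamma(W)\le1+\Big(\frac\pi2-1\Big)\frac1{|W|}\sum_x\rho_W(x)^3 .
\end{equation}
The area common to two disks of radius $k$ is a convex function of the distance between their centers. So for a disk, $\rho_W(x)\le1-|x|/(2k)+O(1/k)$ when $|x|\le2k$. The normalized sum in \eqref{eq:gamma} is then at most $8\int_0^1(1-u)^3u\,du+O(1/k)=\frac25+O(1/k)$, and $1+\frac25(\frac\pi2-1)<1.229$.

Now let $W$ be a ring and $|x|\ge\sqrt q\,k$. If both $w$ and $w-x$ lie in the annulus, then $|2w\cdot x-|x|^2|\le2qk^2$. This confines $w$ to a strip of width at most $2\sqrt q\,k$. Such a strip meets each circle of the annulus in length $O(q^{1/4}k)$, so it contains $O(q^{1/4}|W|)$ points of the annulus. The cores contribute $O(q|W|)$ further points. Hence $\rho_W(x)\lesssim q^{1/4}$, and these $x$ contribute $O(\sqrt q\,|W|)$ to $\sum\rho_W^3$. For the other $x$,
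\[
\sum_{|x|<\sqrt qk}\rho_W(x)\le\max_{w\in W}\#\{w'\in W:|w'-w|<\sqrt q\,k\}\lesssim\sqrt q\,|W| .\qedhere
\]
\end{proof}

A family of functions of independent random variables is {\em read-$r$} if each variable enters at most $r$ of the functions. The next lemma is known; see \cite{GLSS}.

\begin{lem}\label{lem:read}
Let $\Sigma$ be the sum of a read-$r$ family of at most $N$ indicators, and let $\mu=\E\Sigma$. For $t>0$,
\begin{align}
\P\big(\pm(\Sigma-\mu)\ge t\big)&\le e^{-2t^2/(rN)},\label{eq:hoeff}\\
\P(\Sigma\ge t)&\le e^{-t/r}\qquad\text{if }t\ge7\mu .\label{eq:poisson}
\end{align}
\end{lem}

\begin{proof}
Finner's inequality \cite{Finner} states that $\E\prod g_i\le\prod(\E g_i^r)^{1/r}$ for a read-$r$ family of nonnegative functions $g_i$. For our indicators $\xi_i$ it gives $\E e^{\lambda\Sigma}\le\prod(\E e^{\lambda r\xi_i})^{1/r}$. By Hoeffding's lemma this is at most $e^{\lambda\mu+\lambda^2rN/8}$, which gives \eqref{eq:hoeff}. For $\lambda=2/r$ it is at most $e^{(e^2-1)\mu/r}$, which gives \eqref{eq:poisson}.
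\end{proof}

We also need a normal approximation under local dependence. Its proof is a standard use of Stein's method \cite{Stein}.

\begin{lem}\label{lem:clt}
Let $Y_i$, $i\in I\subset\Z^2$, be centered random vectors in $\R^2$ with $\E|Y_i|^3\le b^3$, and suppose that $\beta=|I|b^3\le1$. Assume that two subfamilies are independent whenever their index sets are at $\ell^\infty$-distance at least $2$. If the coordinates of $T=\sum Y_i$ have variance $1$ and correlation $\varrho$, then
\[
\Big|\E[T_1\sgn T_2]-\sqrt{\tfrac2\pi}\,\varrho\Big|+\Big|\E[\sgn T_1\sgn T_2]-\tfrac2\pi\arcsin\varrho\Big|\lesssim\beta^{1/9}.
\]
\end{lem}

\begin{proof}
Let $G$ be an independent centered Gaussian vector with the same covariance matrix $\mathsf S$ as $T$. Put $T(t)=\sqrt t\,T+\sqrt{1-t}\,G$. For a smooth $g$ with bounded derivatives, Gaussian integration by parts gives
\[
2\frac d{dt}\E g(T(t))=t^{-1/2}\sum_i\E[Y_i\cdot\nabla g(T(t))]-\big\langle\mathsf S,\E\nabla^2g(T(t))\big\rangle .
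\]
Let $Y_i'$ and $Y_i''$ be the sums of the $Y_l$ over $|l-i|_\infty\le1$ and $|l-i|_\infty\le2$. Then $T(t)-\sqrt t\,Y_i'$ is independent of $Y_i$, and $T(t)-\sqrt t\,Y_i''$ is independent of $(Y_i,Y_i')$. Expand $\nabla g$ about the first of these points. Then move the argument of $\nabla^2g$ to the second point, factor the expectation, and move the argument back to $T(t)$. This gives
\[
\E[Y_i\cdot\nabla g(T(t))]=\sqrt t\,\big\langle\E[Y_iY_i'^{\top}],\E\nabla^2g(T(t))\big\rangle+O(tb^3\|\nabla^3g\|_\infty).
\]
Since $\sum_i\E[Y_iY_i'^\top]=\mathsf S$, we obtain
\begin{equation}\label{eq:smooth}
|\E g(T)-\E g(G)|\lesssim\beta\|\nabla^3g\|_\infty .
\end{equation}

Let $\epsilon=\beta^{2/9}$. Applying \eqref{eq:smooth} to a bump function shows that $\P(|T_l|\le\epsilon)\lesssim\epsilon+\beta\epsilon^{-3}\lesssim\epsilon$ for $l=1,2$. Now smooth $\sgn$ on $[-\epsilon,\epsilon]$, and smoothly truncate the factor $T_1$ at height $1/\epsilon$. By Cauchy--Schwarz, this changes the two expectations by $O(\sqrt\epsilon)$, both for $T$ and for $G$. The new test functions have third derivatives $O(\epsilon^{-4})$, so the total error is $O(\sqrt\epsilon+\beta\epsilon^{-4})=O(\beta^{1/9})$. For $G$, the two expectations equal $\sqrt{2/\pi}\,\varrho$ and $\frac2\pi\arcsin\varrho$.
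\end{proof}

\paragraph{Step 1: pure noise}
Let $z$ be iid $N(0,1)$ on all of $\Z^2$. Put $X_0=z$ and $X_j=M_{W_j}X_{j-1}$. The field $X_j$ is stationary and symmetric. Its one-point law has no atoms, since $X_j(0)$ equals one of finitely many $z_w$.

Let $S_j=\sum_{w\in\Omega_j}z_w$ and $F_j(t)=\P(X_j(0)+t>0)$. Adding $t$ to $z$ on $\Omega_j$ adds $t$ to $X_j(0)$. Differentiating the shifted Gaussian density gives
\[
F_j'(t)=\E\big[S_j\one_{\{X_j(0)+t>0\}}\big],\qquad
F_j''(t)=\E\big[(S_j^2-D_j)\one_{\{X_j(0)+t>0\}}\big].
\]
Hence, for any cascade, regular or not,
\begin{equation}\label{eq:F}
F_j(0)=\tfrac12,\qquad 0\le F_j'\le\sqrt{D_j/(2\pi)},\qquad|F_j''|\le D_j .
\end{equation}
The noise after the next pass is governed by the two numbers
\[
a_j=F_j'(0)=\tfrac12\E[S_j\sgn X_j(0)],\qquad
V_j=\sum_{x\in\Z^2}\E[\sgn X_j(0)\sgn X_j(x)].
\]
The terms of $V_j$ vanish for $|x|>2K_j$. They are nonnegative by Harris's inequality, because both factors are centered increasing functions of $z$.

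\begin{lem}\label{lem:eff}
In a regular cascade, for $0\le j\le m$,
\[
D_j\le2|W_j|,\qquad V_j\ge\tfrac12|W_j|,\qquad V_j\le4\pi\Gamma_j\,a_j^2 .
\]
\end{lem}

\begin{proof}
For $j=0$ we have $D_0=V_0=1$ and $V_0/a_0^2=2\pi$. Assume the claims up to $j$. Write $W=W_{j+1}$, $k=k_{j+1}$ and $K=2\lfloor K_j\rfloor+1\lesssim k^{4/7}$. Put
\[
N(x)=\sum_{w\in W}\sgn X_j(x+w),\qquad\text{so that}\qquad\sgn X_{j+1}(x)=\sgn N(x)\ \text{ a.s.}
\]
By Lemma~\ref{lem:window}(i), thickening $W$ by $K$, or translating it by at most $2K$, changes it in $O(kK)=O(k^{-2/5}|W|)$ points. Since the terms of $V_j$ are nonnegative, this yields
\begin{align*}
\E S_{j+1}^2&=D_{j+1}=|W|\big(1+O(k^{-2/5})\big),\\
\E[N(0)N(x)]&=V_j|W|\big(\rho_W(x)+O(k^{-2/5})\big).
\end{align*}
We also have the exact identity $\E[S_{j+1}N(0)]=2a_j|W|$.

Apply Lemma~\ref{lem:clt} to the standardized pairs $(S_{j+1},N(0))$ and $(N(0),N(x))$ with $|x|\le2K_{j+1}$. For this, split each sum over the squares of a grid of side $K$. There are $O(k^2/K^2)$ relevant squares, and the independence assumption holds. A square contributes at most $K^2$ to $N$, and by the inductive hypothesis
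\[
\E N(0)^2\ge c|W_j||W|\ge cK^2k^2/\log^2k .
\]
Its contribution to $S_{j+1}$ has $L^3$ norm $O(K)$, while $D_{j+1}\ge ck^2/\log k$. We may therefore take $b\lesssim(K/k)\log k$. Then $\beta\lesssim k^{-2/5}$, and the error in Lemma~\ref{lem:clt} is $O(k^{-1/23})$.

The correlation of the first pair is $(2a_j/\sqrt{V_j})(1+O(k^{-2/5}))$. By the inductive hypothesis it is at least $c\,\Gamma_j^{-1/2}\ge c/\sqrt{\log k}$. So Lemma~\ref{lem:clt} gives
\[
a_{j+1}^2=\frac2\pi\,|W|\,\frac{a_j^2}{V_j}\big(1+O(k^{-1/25})\big).
\]
For the second pair, we use that $\arcsin$ is H\"older continuous of order $\frac12$, and sum over the $O(k^2)$ values of $x$. The result is
\[
V_{j+1}=\frac2\pi\,\gamma(W)|W|+O(k^{2-1/23})=\frac2\pi\,\gamma(W)|W|\big(1+O(k^{-1/25})\big).
\]
The first two claims for $j+1$ follow. Dividing the last two displays,
\[
\frac{V_{j+1}}{a_{j+1}^2}=\gamma(W_{j+1})\,\frac{V_j}{a_j^2}\big(1+O(k_{j+1}^{-1/25})\big).
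\]
For large $k_*$ we have $\prod_i(1+Ck_i^{-1/25})\le2$, which proves the third claim.
\end{proof}

\begin{lem}\label{lem:var}
In a regular cascade, for $1\le j\le m$ and $s>0$,
\begin{equation}\label{eq:tail}
\P(X_j(0)>s)\le e^{-cs^2/v_j}+e^{-c\sqrt{k_j}} .
\end{equation}
Moreover $\E X_j(0)^2\lesssim v_j$.
\end{lem}

\begin{proof}
Write $a=a_{j-1}$ and $D=D_{j-1}$. Lemma~\ref{lem:eff} gives $D/a^2\le16\pi\Gamma_{j-1}$. Let $0<s\le\bar s=a/D$. By \eqref{eq:F},
\[
\P(X_{j-1}(0)>s)=F_{j-1}(-s)\le\tfrac12-\tfrac12as .
\]
The indicators $\one_{\{X_{j-1}(w)>s\}}$, $w\in W_j$, are read-$D$, and $X_j(0)>s$ requires a majority of them. By \eqref{eq:hoeff},
\[
\P(X_j(0)>s)\le\exp\Big(-\frac{a^2s^2|W_j|}{2D}\Big)\le e^{-cs^2/v_j}.
\]
Also
\[
\frac{\bar s^2}{v_j}\ge\frac{c|W_j|}{D\,\Gamma_{j-1}^2}\ge\frac{c\,k_j^{6/7}}{\log^3k_j}\ge\sqrt{k_j}.
\]
This proves \eqref{eq:tail}. Integrating over $s\le\bar s$ gives a contribution $O(v_j)$ to the second moment. Since $\E X_j(0)^4\le3D_j$, Cauchy--Schwarz bounds the contribution of $\{|X_j(0)|>\bar s\}$ by $Ck_je^{-c\sqrt{k_j}}\lesssim v_j$.
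\end{proof}

\paragraph{Step 2: a straight edge}
Let $H$ be a closed half-plane with outer unit normal $\nu$. Let $d(p)$ be the signed distance from $p$ to its boundary, positive outside $H$. Put
\[
U_j=M_{W_j}\cdots M_{W_1}(\one_H+\sigma z).
\]
Then $\sigma X_j\le U_j\le1+\sigma X_j$, and $U_j(p)=\sigma X_j(p)$ whenever $d(p)>K_j$.

\begin{lem}\label{lem:edge}
For a regular cascade there is a function $\delta:(0,2]\to[0,\infty)$, independent of $H$, such that
\[
\int_0^2s\,\delta(s)\,ds\lesssim\sum_{j=0}^{m-1}k_{j+1}v_j
\]
and, for every $p$,
\[
\E\,(U_m(p))_+^2\le Cv_m+\int_0^2 2s\,\one_{\{d(p)\le\delta(s)\}}\,ds .
\]
\end{lem}

\begin{proof}
Fix $s\in(0,2]$, and call a pixel $p$ {\em bad at pass $i$} if $U_i(p)>s$. We will use the following counting rule, in which $W=W_{i+1}$, $k=k_{i+1}$, $\delta'\in\R$ and $0<\Delta\le k$.
\begin{quote}
$(*)$ If $d(p)>\delta'+\Delta$ and $p$ is bad at pass $i+1$, then at least $t=c_0\Delta|W|/(2k)$ pixels of $p+W$ with $d>\delta'$ are bad at pass $i$.
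\end{quote}
Indeed, $d(p+w)\le\delta'$ forces $w\cdot\nu<-\Delta$. By symmetry and Lemma~\ref{lem:window}(ii), there are at most $|W|/2-t$ such $w$. More than $|W|/2$ pixels of the window are bad, so $(*)$ follows. Note that $t\ge c\Delta k/\log k$.

{\em The first pass that resolves the level $s$.} Put $\theta_j(s)=\P(\sigma X_j(0)>s)$. By Lemma~\ref{lem:var} and Chebyshev's inequality, there is $C_1$ such that $\theta_j(s)\le c_0/28$ whenever $s^2\ge C_1v_j$. Let $j=j(s)$ be the least index in $\{1,\dots,m-1\}$ with $s^2\ge C_1v_j$. If there is none, put $j(s)=m$ and $\delta(s)=K_m$.

Suppose that $j<m$. Apply $(*)$ with $i=j$, $\delta'=K_j$ and
\[
\Delta=K_j+14\theta_j(s)k_{j+1}/c_0\le k_{j+1}.
\]
A pixel with $d>K_j$ is bad at pass $j$ with probability $\theta_j(s)$, and these indicators are read-$D_j$. We have
\[
t\ge7\theta_j(s)|W_{j+1}|,\qquad \frac t{D_j}\ge\frac{c\,k_{j+1}}{K_j\log k_{j+1}}\ge k_{j+1}^{1/3}.
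\]
Put $\delta_{j+1}=K_j+\Delta$. By \eqref{eq:poisson}, the following bounds hold for $i=j+1$:
\begin{equation}\label{eq:inv}
\P(p\text{ is bad at pass }i)\le
\begin{cases}
k_i^{-10}&\text{if }d(p)>\delta_i,\\
\exp(-k_i^{1/3})&\text{if }d(p)>\delta_i+\sqrt{k_i}.
\end{cases}
\end{equation}

{\em Later passes.} Assume \eqref{eq:inv} for some $i<m$, and write $k=k_{i+1}$. We prove it for $i+1$ with
\[
\delta_{i+1}=\delta_i+k^{-1/20}.
\]
Recall that $k^{1/3}\le k_i\le k^{4/7}$. In any window, the expected number of pixels with $d>\delta_i$ that are bad at pass $i$ is at most $|W_{i+1}|k_i^{-10}\le1$.

For the second line of \eqref{eq:inv}, apply $(*)$ with $\delta'=\delta_i$ and $\Delta=\sqrt k$. Since $D_i\lesssim k^{8/7}$, we have $t/D_i\ge ck^{5/14}/\log k\ge k^{1/3}$. So \eqref{eq:poisson} gives the claim.

For the first line, apply $(*)$ with $\delta'=\delta_i$ and $\Delta=k^{-1/20}$, so that $t\ge ck^{19/20}/\log k$. The probability that the window contains any bad pixel with $d>\delta_i+\sqrt{k_i}$ is at most $|W_{i+1}|\exp(-k^{1/9})$. If it contains none, then at least $t$ pixels in the strip $\delta_i<d\le\delta_i+\sqrt{k_i}$ are bad. One noise variable affects only $O(K_i\sqrt{k_i})=O(k^{6/7})$ pixels of this strip. By \eqref{eq:poisson}, this second event has probability at most
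\[
\exp\big(-ck^{19/20-6/7}/\log k\big)\le\exp(-k^{1/20}).
\]
The two probabilities sum to at most $k^{-10}$, which completes the induction.

{\em Conclusion.} For $j=j(s)<m$, put $\delta(s)=\delta_m$. The increments $k_i^{-1/20}$ sum to at most $1$, so
\[
\delta(s)\le2K_j+Ck_{j+1}\theta_j(s)+1 .
\]
Whether or not $j(s)<m$, the condition $d(p)>\delta(s)$ now implies $\P(U_m(p)>s)\le k_m^{-10}+\theta_m(s)$. For $s>2$ we have $\P(U_m(p)>s)\le\theta_m(s/2)$ at every $p$. Integrating against $2s\,ds$ and using Lemma~\ref{lem:var} gives the bound on $\E(U_m(p))_+^2$.

Finally, the levels with $j(s)=j$ satisfy $s^2\lesssim v_{j-1}$. Also $\int_0^2s\,\theta_j(s)\,ds\lesssim v_j$ by Lemma~\ref{lem:var}. These levels therefore contribute $O(k_jv_{j-1}+k_{j+1}v_j)$ to $\int s\,\delta(s)\,ds$, the second term being absent when $j=m$. Summing over $j$ proves the lemma.
\end{proof}

\paragraph{Step 3: cartoon images}

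\begin{proof}[Proof of Proposition~\ref{prop:risk}]
Measure distances in pixels, identify each pixel with its center, and write $K=K_m$. The periodic extension of $f$ is discontinuous only along the graph of $h$, the sides of the square, and their translates. Call these the {\em curves}, and call a point where two of them meet a {\em junction}. Let $r(p)$ be the distance from $p$ to the curves. For $u\ge1$, there are $O(nu)$ pixels of the image with $r(p)\le u$.

Put $b=2\Lambda(K+1)^2/n+1$. Call $p$ {\em exceptional} if $r(p)\le b$, or if $p$ is within $4(K+1)$ of a junction. There are $O(K^2+n)$ exceptional pixels. By monotonicity, $|\hat f^M_p-x_p|\le1+\sigma|X_m(p)|$ at every pixel. So the exceptional pixels contribute $O(K^2/n^2+1/n)$ to the risk.

Let $p$ be any other pixel, and let $\mathcal B$ be the disk of radius $K+1$ about it. Since $|h'|\le1$ and $\frac14\le h\le\frac34$, this disk meets at most one curve. If it meets none, then $|x_w-x_p|\le CK/n$ on $p+\Omega_m$, and the mean square error at $p$ is $O(K^2/n^2+v_m)$.

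If it meets one, take the tangent line at a point of that curve nearest to $p$. This line is at distance $r(p)$ from $p$. Inside $\mathcal B$, the curve stays within $b-1$ of it. Move the line a distance $b$ toward $p$, and let $H$ be the side of the moved line that does not contain $p$. Then $d(p)=r(p)-b>0$. The pixels of $p+\Omega_m$ with centers outside $H$ all lie in one convex subset of $\mathcal B$ that avoids the curves. Therefore
\[
|x_w-x_p|\le CK/n+\one_H(w)\qquad\text{for }w\in p+\Omega_m .
\]
By monotonicity,
\[
-CK/n-\widetilde U_m(p)\le\hat f^M_p-x_p\le CK/n+U_m(p),
\]
where $\widetilde U_m$ is $U_m$ with $z$ replaced by $-z$. The periodic noise is iid on $p+\Omega_m$, so Lemma~\ref{lem:edge} applies to both sides. It gives
\[
\E(\hat f^M_p-x_p)^2\lesssim\frac{K^2}{n^2}+v_m+\int_0^2s\,\one_{\{r(p)\le b+\delta(s)\}}\,ds .
\]
The average of the last term over the image is at most $Cn^{-1}\int_0^2s\,(b+\delta(s))\,ds$. The proposition now follows from Lemma~\ref{lem:edge}, since $K\le2k_m$ and $k_1v_0\ge1$.
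\end{proof}

This last step uses only the local geometry of the edges. It applies in the same way to point samples, and to finitely many well-separated $C^2$ curves as in \cite{ACD}.

\subsection{Proofs of Theorems \ref{thm:optimal} and \ref{thm:fixed}}\label{ssec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The schedule \eqref{eq:schedule} is regular. For either shape, $v_j\lesssim k_j^{-2}\log^2k_j$. Hence
\[
\sum_{j=0}^{m-1}k_{j+1}v_j\lesssim k_1+\sum_{j\ge1}k_j^{-1/4}\log^2k_j=O(1).
\]
The last window is a disk, so Proposition~\ref{prop:risk} gives
\[
R_n(\mathcal C,\hat f^M)\lesssim\frac{\Gamma_{m-1}}{k_m^2}+\frac{k_m^2}{n^2}+\frac1n .
\]

In (a), Lemma~\ref{lem:window}(iii) gives $\Gamma_{m-1}\le\prod_j(1+C/\sqrt{\log k_j})$. This is $O(1)$, because $\log k_j$ grows geometrically. With $k_m^2=n$, all three terms are $O(1/n)$.

In (b), $\Gamma_{m-1}\le1.23^m\lesssim\log^{2/5}n$, because $\log1.23/\log(7/4)<2/5$. With $k_m^2=n\log^{1/5}n$, all three terms are $O(n^{-1}\log^{1/5}n)$.
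\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $A=n^{1/(2^{m+1}-1)}$. Then $k_1=A$, $k_{j+1}=Ak_j^2$ and $k_m^2=n/A$, so the cascade is regular for large $n$. With constants depending on $m$, we have $v_j\lesssim k_j^{-2}$. Thus $k_{j+1}v_j\lesssim A$ for $0\le j<m$, and $v_m\lesssim A/n$. Proposition~\ref{prop:risk} bounds the risk by $O(A/n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

The cascade is now arbitrary. Put $L_j=K_j+1$, so that $L_0=1$ and $D_j\le4L_j^2$. Write $R=R_n(f_0,\hat f^M)$. The proof has three steps, modeled on \cite{MNB}.
\begin{enumerate}
\item We show that nearly half of the dark pixels pass a threshold of order $1/L_j$.
\item We deduce by concentration that a much larger next window moves this level across the edge, and that it stays there.
\item We turn the resulting limit on the growth of $L_j$ into a bound on $R$.
\end{enumerate}

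Let $\Phi$ be the standard normal distribution function. Put
\[
\kappa=\Phi\Big(\frac1{2\sigma}\Big)-\frac12,\qquad
\epsilon=\min\Big\{\frac\kappa{40},\frac1{2\sigma}\Big\},\qquad
s_j=\frac{\epsilon\sigma}{L_j}\le\frac12 .
\]

\begin{lem}\label{lem:snr}
For every $j\ge0$,
\[
\P(\sigma X_j(0)>s_j)\ge\tfrac12-\epsilon,\qquad\P(1+\sigma X_j(0)>s_j)\ge\tfrac12+\kappa .
\]
\end{lem}

\begin{proof}
The first bound follows from $F_j'\le\sqrt{D_j/(2\pi)}\le L_j$ in \eqref{eq:F}. For the second, $X_j(0)$ is a $1$-Lipschitz function of $z$ in the supremum norm, hence in the Euclidean norm, and its median is $0$. The Gaussian isoperimetric inequality \cite{Borell} then gives $\P(X_j(0)>-u)\ge\Phi(u)$ for $u>0$. Take $u=1/(2\sigma)$.
\end{proof}

\begin{lem}\label{lem:shift}
There is $C_2$, depending only on $\sigma$, such that for $0\le j<m$,
\[
k_{j+1}\ge C_2L_j\log n\qquad\Longrightarrow\qquad R\ge\frac{c\,k_{j+1}}{nL_j^2}.
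\]
\end{lem}

\begin{proof}
Write $W=W_{j+1}$, $k=k_{j+1}$ and $s=s_j$. Number the rows so that the bright side of the edge is $H=\{p_2\le-1\}$. Since $K_m\le n/100$, at a pixel with $0\le p_2\le k/2$ the estimator has the same law as $U_m(p)$ for this half-plane.

Consider any pixel $x$ with $x_2\le k/2$. Every pixel of $x+W$ satisfies $U_j\ge\sigma X_j$, so it exceeds $s$ with probability at least $\frac12-\epsilon$. For large $k$, at least a fraction $1/20$ of the points $w\in W$ have $w_2\le-5k/8$, for either shape. For these $w$ we have $x_2+w_2\le-k/8\le-L_j$. Hence $U_j(x+w)=1+\sigma X_j(x+w)$, which exceeds $s$ with probability at least $\frac12+\kappa$. The expected fraction of the window above $s$ is therefore at least
\[
\frac12-\epsilon+\frac\kappa{20}\ge\frac12+\frac\kappa{40}.
\]
The indicators are read-$D_j$, and $|W|\ge ck^2/\log n$. By \eqref{eq:hoeff},
\[
\P(U_{j+1}(x)\le s)\le\exp\Big(-\frac{ck^2}{L_j^2\log n}\Big)\le n^{-3},
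\]
provided $C_2$ is large enough.

Fix $p$ with $0\le p_2\le k/2$. By a union bound, with probability at least $\frac12$ we have $U_{j+1}(x)>s$ for all $x$ with $x_2\le k/2$ and $|x-p|\le K_m$. Every window is symmetric and contains $0$. So a window centered in the half-plane $\{x_2\le k/2\}$ has more than half of its points in that half-plane. By induction over the remaining passes, $U_m(p)>s$ on the same event.

The true value at $p$ is $0$, so the mean square error there is at least $s^2/2$. There are at least $nk/2$ such pixels, and thus $R\ge ks^2/(4n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $A=\max\{nR,\log n\}$. By Lemma~\ref{lem:shift}, for each $j<m$, either $k_{j+1}<C_2L_j\log n$ or $k_{j+1}\le CAL_j^2$. In both cases
\[
L_{j+1}=L_j+k_{j+1}\le CAL_j^2 .
\]
Since $L_0=1$, it follows that $L_m\le(CA)^{2^m-1}$.

At least half of the pixels are farther than $K_m+1$ from every discontinuity of the periodic image. At such a pixel the error has the law of $\sigma X_m(0)$. By Lemma~\ref{lem:snr}, $R\ge cs_m^2\ge c/L_m^2$. Therefore
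\[
A\ge cn\,(CA)^{-(2^{m+1}-2)} .
\]
After enlarging $C$, this reads $(CA)^{2^{m+1}-1}\ge n$, with $C$ independent of $m$. The theorem follows.
\end{proof}

\section{Heavy-Tailed Noise}

Medians are often chosen because they tolerate outliers, and the upper bounds keep this property. Replace $\sigma z_p$ by iid variables $Z_p$ that satisfy the following conditions.
\begin{itemize}
\item[B1:] The law of $Z_p$ is symmetric about $0$.
\item[B2:] $\P(|Z_p|\le t)\ge ct$ for all small $t>0$.
\item[B3:] $\P(|Z_p|>t)\le Ct^{-\zeta}$ for some $\zeta>0$ and all $t>0$.
\end{itemize}
Cauchy noise is an example. Constants may now depend on the noise law.

\begin{thm}\label{thm:heavy}
Under B1--B3, Theorems~\ref{thm:optimal} and~\ref{thm:fixed} remain true, provided $k_*$ is large enough that $\zeta|W_1|\ge10$.
\end{thm}

\begin{proof}
By B1 we may write $Z_p=\psi(z_p)$, where $z_p$ is standard normal and $\psi$ is odd and nondecreasing. By B2 there is $u_0>0$ such that $|\psi(u)|\le C|u|$ for $|u|\le u_0$. Medians commute with $\psi$, so the filtered noise is $\psi(X_j)$.

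Lemma~\ref{lem:edge} and Step 3 use only that the noise is iid and symmetric, and that after $j$ passes its second moment is $O(v_j)$. It therefore suffices to prove $\E\psi(X_j(0))^2\lesssim v_j$.

The event $\{|X_j(0)|\le u_0\}$ contributes $O(v_j)$, by Lemma~\ref{lem:var}. Its complement has probability $O(e^{-c\sqrt{k_j}})$, by \eqref{eq:tail}. If $|\psi(X_1(0))|>t$, then more than half of the $|Z_w|$, $w\in W_1$, exceed $t$. So for large $t$,
\[
\P(|\psi(X_1(0))|>t)\le(4Ct^{-\zeta})^{|W_1|/2}\lesssim t^{-5}.
\]
Thus $\psi(X_1(0))$ has a bounded fourth moment. Since $X_j(0)$ equals one of at most $D_j$ values of $X_1$, we get $\E\psi(X_j(0))^4\lesssim D_j$. By Cauchy--Schwarz, the complement contributes $O(k_je^{-c\sqrt{k_j}})=O(v_j)$.
\end{proof}

\section{Discussion}

We have determined the optimal rate of $m$ running medians on cartoon images, for every $m$, and shown that a slowly growing number of passes attains the minimax rate. One effect accounts for both the upper and the lower bounds. A gray level that is still hidden in the noise is pushed across the edge by the next window, and it never returns. Letting the radii grow slightly more slowly than by squaring keeps the total damage bounded.

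Some questions remain open. Our upper bounds use growing windows. They do not cover Tukey's other proposal, also raised in \cite{ACD}, of repeating one fixed window until nothing changes. We do not know whether a logarithmic factor is necessary when all windows are disks. The minimax statement concerns images with Lipschitz parts; on two-valued Horizon images, estimators that model the contour converge faster \cite{KT,Donoho}. Finally, the constant $k_*$ in our proofs is very large, so the results identify rates and do not prescribe window sizes for practical images.

\end{document}
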